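\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Commutators on separable symmetric operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutators in $\cB(\cC_E)$ for every separable Banach symmetric operator ideal $\cC_E$. An operator fails to be a commutator exactly when it equals $\lambda I+K$ with $\lambda\neq0$ and $K$ in the largest proper ideal. This was known for the Schatten classes $\cC_p$, $1\le p<\infty$, the case of the trace class being a recent theorem of Huang, Sukochev and Yu. Our result includes the space of compact operators, as well as ideals with no Pe{\l}czy\'nski decomposition. In place of such a decomposition we use the noncommutative Grothendieck inequality and a perturbation of two commuting multiplication operators on a Sobolev space.
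\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Commutators on operator ideals}
All spaces in this paper are complex. Wintner \cite{W} showed that $UV-VU=1$ has no solution in a unital Banach algebra. Passing to a quotient, one sees that an operator $\lambda I+K$ on a Banach space $X$ cannot be a commutator if $\lambda\ne0$ and $K$ lies in a proper ideal of $\cB(X)$. When all other operators are commutators, $X$ is called a \emph{Wintner space}.

The first example was $\ell_2$, by Brown and Pearcy \cite{BP}. It was followed by $c_0$ and $\ell_p$, $1\le p\le\infty$ \cite{Ap1,Ap2,D,DJ}, and by $L_p$, $1\le p<\infty$ \cite{DJS}. Each of these spaces has a \emph{Pe{\l}czy\'nski decomposition}: it is isomorphic to the $\ell_p$-sum or the $c_0$-sum of infinitely many copies of itself. Dosev and Johnson \cite{DJ} formulated their conjecture on commutators for spaces of this kind, and introduced the set
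\[
\cM_X=\{T\in\cB(X): RTS\ne I\text{ for all }R,S\in\cB(X)\}.
\]

For a symmetric sequence space $E$, let $\cC_E$ be the ideal of operators on $\ell_2$ whose singular values belong to $E$. Cheng and Yu \cite{CY} proved that $\cC_p$ is a Wintner space for $1<p<\infty$. The main theorem of Huang, Sukochev and Yu \cite{HSY} settles $p=1$: the non-commutators on $\cC_1$ are the operators $\lambda I+K$ with $\lambda\neq0$ and $K$ a $\cC_1$-strictly singular operator. (An operator is \emph{$X$-strictly singular} if it is not bounded below on any subspace isomorphic to $X$.) Both proofs depend on the isomorphism $\cC_p\approx(\sum\cC_p)_p$. We obtain the classification for all separable Banach ideals.

\begin{theorem}\label{main}
Let $E$ be any separable Banach symmetric sequence space. Then $\cM_{\cC_E}$ is the largest proper ideal of $\cB(\cC_E)$, and $T\in\cB(\cC_E)$ is a commutator if and only if $T-\lambda I\notin\cM_{\cC_E}$ for every $\lambda\ne0$. In particular, $\cC_E$ is a Wintner space.
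\end{theorem}

The assertion about the largest ideal is in \cite{HSY}, where it builds on work of Arazy \cite{Ar1}. We recover it along the way. The new assertion is the description of the commutators. Our proof uses both separability and local convexity, so it does not cover nonseparable ideals or $\cC_p$ with $p<1$.

\subsection{A commutator criterion and its applications}
The classical arguments place infinitely many copies of an operator on the diagonal of an $\ell_p$-sum. The following criterion takes over their role.

\begin{theorem}\label{crit}
Let $E$ be as above, let $Z\approx\cC_E$ and let $S\in\cB(Z)$. Suppose that there is a left invertible operator $J:\cC_E\to Z$ such that, for the matrix units $e_{ij}$,
\[
\lim_{i\to\infty}\|SJe_{ij}\|=0\quad\text{for each }j,\qquad
\lim_{j\to\infty}\|SJe_{ij}\|=0\quad\text{for each }i.
\]
Then $S$ is a commutator. In particular, this holds if $S$ vanishes on a complemented copy of $\cC_E$.
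\end{theorem}

There are three ingredients in the proofs.
\begin{itemize}
\item \textbf{Amplification.} Applying an operator on $\cC_E$ to all entries of an $n\times n$ block matrix costs a factor of at most $8n$, whatever $E$ is (Section~\ref{s:amp}). We deduce this from the Grothendieck inequality of Pisier and Haagerup \cite{P,H} and a factorization due to Cadilhac \cite{C}. For Grothendieck inequalities under convexity assumptions on $E$, see \cite{LX}.

\item \textbf{Perturbation of a commuting pair.} We realize $\cC_E$ as a space of functions on a cube in $\mathbb C^2$ and perturb the two coordinate multiplications by operators built from a kernel of Bochner--Martinelli type (Section~\ref{s:crit}). The perturbations decay like $n^{-3/2}$, which outweighs the factor $8n$. Decaying copies of an operator already occur in Anderson's work on commutators of compact operators \cite{An}. Linear commutator equations for commuting tuples with Lebesgue spectrum were studied by Voiculescu \cite{V}.

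\item \textbf{Three diagonal blocks.} Every $T\in\cM_{\cC_E}$ is similar to a $3\times3$ operator matrix whose diagonal blocks satisfy Theorem~\ref{crit} (Sections~\ref{s:ideal} and~\ref{s:comm}). The gliding hump behind this follows \cite{Ar1,HSY}, but the decomposition theorems of \cite{Ar2,HSY} are not needed.
\end{itemize}

Theorem~\ref{main} applies to the space of all compact operators ($E=c_0$) and to all separable Banach Lorentz and Orlicz ideals. If $E$ contains neither $c_0$ nor $\ell_2$, it takes exactly the form of the theorem of \cite{HSY} (Corollary~\ref{ss}). It also applies to ideals without a Pe{\l}czy\'nski decomposition (Corollary~\ref{nopel}).

\section{Preliminaries}

From now on $E$ is a separable Banach symmetric sequence space with normalized unit vectors, $X=\cC_E$ and $\cM=\cM_X$. The letter $C$ denotes absolute constants, which may change from line to line. For the standard facts below, see \cite{Si}.

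The matrix units span a dense subspace of $X$. Each row and each column of matrix units is equivalent to the basis of $\ell_2$, hence weakly null. For $A,B\subset\N$, the projection $P_{A,B}$ onto the entries in $A\times B$ is contractive. If $A$ and $B$ are infinite, we call its range a \emph{corner} and identify it isometrically with $X$ by enumerating $A$ and $B$. In particular $X\approx X\oplus X$.

We use the bilinear pairings $\br{\xi,\eta}=\sum\xi_i\eta_i$ and $\br{x,y}=\sum x_{ij}y_{ij}$. On finite matrices the norm dual to $\|\cdot\|_E$ is $\|\cdot\|_{E^\times}$, where $E^\times$ is the K\"othe dual. Both norms obey Ky Fan's dominance principle: they are monotone with respect to the partial sums $\sum_{k\le m}s_k(x)$, $m\ge1$, of the singular values.

Let $K$ be a nonzero separable Hilbert space with a fixed orthonormal basis. We write $X[K]$ for $\cC_E(\ell_2\otimes K)$, viewed as a space of block matrices with entries in $X$. It is isometric to $X$. The block matrix $x\otimes\xi\otimes\eta=(\xi_a\eta_bx)_{a,b}$ has norm $\|x\|\|\xi\|\|\eta\|$, and such matrices span a dense subspace. For operators $u,v:K\to K'$, the ideal property gives
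\begin{equation}\label{ideal}
\|1\otimes u\otimes v:X[K]\to X[K']\|\le\|u\|\|v\|.
\end{equation}

The next observation is classical; compare \cite{BP}.

\begin{lemma}\label{blocks}
An operator on a finite direct sum of Banach spaces is a commutator if all its diagonal blocks are commutators.
\end{lemma}
\begin{proof}
After rescaling, write $T_{kk}=[U_k,V_{kk}]$ with $\|U_k\|<1/2$. For $k\ne l$, solve $(k-l)V_{kl}+U_kV_{kl}-V_{kl}U_l=T_{kl}$ by a Neumann series. Then $T=[U,V]$ with $U=\bigoplus_k(kI+U_k)$ and $V=(V_{kl})$.
\end{proof}

\section{Amplifications of operators on $\cC_E$}\label{s:amp}

For a finite family $x=(x_k)$ in $M_d$, put $r(x)=(\sum x_kx_k^*)^{1/2}$ and $c(x)=(\sum x_k^*x_k)^{1/2}$. Call the family \emph{contractive} if $r(x)\le1$ and $c(x)\le1$. We use the noncommutative Grothendieck inequality \cite{H} in the following form. If $\Phi$ is a bilinear form on $M_d$ with the operator norm, and $(u_k)$, $(v_k)$ are contractive, then
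\begin{equation}\label{GT}
\Big|\sum_k\Phi(u_k,v_k)\Big|\le2\|\Phi\|.
\end{equation}
We also need Cadilhac's factorization \cite{C}; see also \cite{CR}. The version below is proved in Appendix~\ref{app}.

\begin{lemma}\label{fact}
For every finite family $x=(x_k)$ in $M_d$ there are positive matrices $a,b$ and a contractive family $(u_k)$ such that $x_k=au_k+u_kb$, and such that $\|a\|\le\|r(x)\|$ and $\|b\|\le\|c(x)\|$ for every unitarily invariant norm.
\end{lemma}

\begin{proposition}\label{amp}
Let $S\in\cB(X)$, let $x=(x_{ij})\in X[\mathbb C^n]$, and let $\phi_{ij}$ be scalars of modulus at most $1$. Then
\[
\big\|(\phi_{ij}Sx_{ij})_{i,j=1}^n\big\|\le8n\|S\|\|x\|.
\]
\end{proposition}
\begin{proof}
By approximation we may assume that all $x_{ij}$ lie in $M_d$ and that $S$ acts on $M_d$.

Let $\Gamma$ be the linear map which arranges the $n^2$ blocks of a matrix in $M_n(M_d)$ in a single row. Since $(\Gamma x)(\Gamma x)^*=\sum_i(xx^*)_{ii}$, its norm for the operator norms is at most $\sqrt n$. It preserves the Hilbert--Schmidt norm and sends matrices of rank one to matrices of rank at most $n$. Hence its norm for the trace norms is also at most $\sqrt n$. The formula
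\[
\sum_{k\le m}s_k(x)=\min\{\|x'\|_1+m\|x''\|_\infty:x=x'+x''\}
\]
and Ky Fan's principle now show that the family of blocks satisfies $\|r(x_{ij})\|_E\le\sqrt n\|x\|_E$. Taking adjoints gives the same bound for $c(x_{ij})$. These bounds also hold for $E^\times$, and they persist when the blocks are multiplied by the $\phi_{ij}$.

Let $y=(y_{ij})\in M_n(M_d)$ satisfy $\|y\|_{E^\times}\le1$. By Lemma~\ref{fact}, write
\[
\phi_{ij}x_{ij}=au_{ij}+u_{ij}b,\qquad y_{ij}=a'v_{ij}+v_{ij}b'.
\]
The form $\Phi(u,v)=\br{S(au+ub),a'v+vb'}$ has norm at most
\[
\|S\|(\|a\|_E+\|b\|_E)(\|a'\|_{E^\times}+\|b'\|_{E^\times})\le4n\|S\|\|x\|.
\]
Apply \eqref{GT} and take the supremum over $y$.
\end{proof}

\section{Operators which are small on a copy of $\cC_E$}\label{s:crit}

\subsection{A function model}
Let $\T=\mathbb R/2\pi\Z$, with normalized measure. For a frequency $\alpha$ in $\Z^2$ or $\Z^4$, let $\chi_\alpha$ be the corresponding character and put $\br{\alpha}=1+\|\alpha\|_\infty$. Let $K$ be the Sobolev space on $\T^2$ with orthonormal basis $\br{a}^{-3}\chi_a$, $a\in\Z^2$. Set
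\[
Y=X[K],\qquad w(a,b)=\br{a}^3\br{b}^3\quad(a,b\in\Z^2).
\]
We identify a block matrix $g=(g_{ab})\in Y$ with the function on $\T^4$ whose Fourier coefficients are $\hat g(a,b)=g_{ab}/w(a,b)$. Since $\sum1/w<\infty$, this embeds $Y$ continuously into $C(\T^4;X)$. By \eqref{ideal}, multiplication by a smooth scalar function $f$ is bounded on $Y$, with norm at most $\|f\|_w=\sum_\alpha w(\alpha)|\hat f(\alpha)|$.

An operator $c:X\to Y$ defines a continuous function $c(z)\in\cB(X)$ by $c(z)x=(cx)(z)$. We have
\begin{equation}\label{coef}
\|\hat g(\alpha)\|\le\|g\|/w(\alpha),\qquad\|\hat c(\alpha)\|\le\|c\|/w(\alpha).
\end{equation}

Let $\Omega=(-\frac12,\frac12)^2$. Let $K_\Omega$ be the Hilbert space of restrictions to $\Omega$ of elements of $K$, with quotient map $q:K\to K_\Omega$. The functionals $\xi\mapsto\int f\xi$ with $f\in C_c^\infty(\Omega)$ separate the points of $K_\Omega$, so they are dense in its dual. By the Gram--Schmidt process, $K_\Omega$ has an orthonormal basis whose coordinate functionals are given by functions $f_1,f_2,\ldots\in C_c^\infty(\Omega)$. Fix this basis and put $Y_\Omega=X[K_\Omega]$.

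The map $\pi=1\otimes q\otimes q:Y\to Y_\Omega$ has a bounded right inverse, by \eqref{ideal}. The $(k,l)$ block of $\pi g$ is $\int(f_k\otimes f_l)g$, and evaluation at a point of $\Omega^2$ factors through $\pi$. Thus $\pi g=0$ exactly when $g$ vanishes on $\Omega^2$. We therefore regard $Y_\Omega$ as the space of restrictions to $\Omega^2$ of elements of $Y$.

\subsection{The kernels}
Write points of $\mathbb R^4$ as $t=(t',t'')\in\mathbb C^2$. Fix $\psi\in C_c^\infty((-\pi,\pi)^4)$ equal to $1$ on $[-1,1]^4$, and define functions on $\T^4$ by
\[
h_1(t)=-\frac{\psi(t)\overline{t''}}{|t'|^2+|t''|^2},\qquad
h_2(t)=\frac{\psi(t)\overline{t'}}{|t'|^2+|t''|^2}.
\]
They belong to $L_2(\T^4)$, and
\begin{equation}\label{div}
t'h_2(t)-t''h_1(t)=1\qquad(0\ne t\in[-1,1]^4).
\end{equation}
In a smooth dyadic decomposition of $h_\nu$, the piece supported where $|t|\sim2^{-k}$ has Fourier coefficients bounded by $C2^{-3k}(1+2^{-k}|\gamma|)^{-4}$. Summing over $k$ gives
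\begin{equation}\label{decay}
|\hat h_\nu(\gamma)|\le C\rho(\gamma),\qquad\text{where }\rho(\gamma)=\br{\gamma}^{-3},\quad\gamma\in\Z^4.
\end{equation}

Let $\cK_1=\{h_1,h_2\}$. For $n\ge2$, let $\cK_n$ consist of the functions
\begin{equation}\label{rec}
\kappa(t_1,\dots,t_n)=h_\nu(t_1+\dots+t_n)\,\kappa'(t_1,\dots,t_j)\,\kappa''(t_{j+1},\dots,t_n)
\end{equation}
on $(\T^4)^n$, where $\nu\in\{1,2\}$, $1\le j<n$, $\kappa'\in\cK_j$ and $\kappa''\in\cK_{n-j}$.

\begin{lemma}\label{tree}
Every $\kappa\in\cK_n$ is integrable. Let $\beta=(\beta_1,\dots,\beta_n)\in(\Z^4)^n$ and put $\beta_{n+1}=0$. For any two, respectively three, distinct indices in $\{1,\dots,n+1\}$,
\begin{align}
|\hat\kappa(\beta)|&\le C^n\rho(\beta_i-\beta_j),\label{two}\\
|\hat\kappa(\beta)|&\le C^n\sum_{\gamma\in\Z^4}\rho(\gamma-\beta_i)\rho(\gamma-\beta_j)\rho(\gamma-\beta_k).\label{three}
\end{align}
\end{lemma}
\begin{proof}
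Let $h=|h_1|+|h_2|$, so that $h*h\le\|h\|_2^2$. By induction, the image of the measure $|\kappa|\,dt_1\cdots dt_n$ under the sum map has density at most $\|h\|_2^{2n-2}h$. This proves integrability. It also shows that in \eqref{rec} the image of $|\kappa'\kappa''|$ has bounded density. Parseval's formula therefore gives
\[
\hat\kappa(\beta)=\sum_\gamma\hat h_\nu(\gamma)\,
\widehat{\kappa'}(\beta_1-\gamma,\dots,\beta_j-\gamma)\,
\widehat{\kappa''}(\beta_{j+1}-\gamma,\dots,\beta_n-\gamma).
\]

Consider a tree whose inner vertices have degree three and whose leaves are placed at given points of $\Z^4$. Give an edge with endpoints $\gamma,\gamma'$ the weight $\rho(\gamma-\gamma')$. Define the weight of the tree as the product of its edge weights, summed over all positions of the inner vertices in $\Z^4$. By the last formula, \eqref{decay} and induction, $|\hat\kappa(\beta)|$ is at most $C^{2n-1}$ times the weight of such a tree with leaves at $\beta_1,\dots,\beta_{n+1}$.

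The smaller of $\rho(\gamma-\gamma')$ and $\rho(\gamma-\gamma'')$ is at most $8\rho(\gamma'-\gamma'')$. Since $\rho\in\ell_2(\Z^4)$, the Cauchy--Schwarz inequality yields
\[
\sum_\gamma\rho(\gamma-\beta_l)\rho(\gamma-\gamma')\rho(\gamma-\gamma'')\le16\|\rho\|_2^2\,\rho(\gamma'-\gamma'').
\]
Thus, at the cost of a constant factor, we may delete a leaf and merge the other two edges at its neighbour. Deleting all but the two or three chosen leaves proves the lemma.
\end{proof}

\subsection{A multilinear estimate}

\begin{proposition}\label{multi}
Let $\kappa\in\cK_n$, $c_0,\dots,c_{n-1}\in\cB(X,Y)$ and $g\in Y$. Then the function
\[
\Lambda(z_0)=\int\kappa(z_0-z_1,\dots,z_{n-1}-z_n)\,c_0(z_0)\cdots c_{n-1}(z_{n-1})\,g(z_n)\,dz_1\cdots dz_n
\]
belongs to $Y$, and $\|\Lambda\|_Y\le C^n\|c_0\|\cdots\|c_{n-1}\|\|g\|_Y$.
\end{proposition}
\begin{proof}
Write $c_n=g$ and assume that all $\|c_l\|\le1$. By \eqref{coef}, the expansion
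\begin{equation}\label{series}
\Lambda=\sum_{\alpha_0,\dots,\alpha_n\in\Z^4}\hat\kappa(\beta_1,\dots,\beta_n)\,
\hat c_0(\alpha_0)\cdots\hat c_n(\alpha_n)\,\chi_{\beta_0},
\qquad\beta_l=\alpha_l+\dots+\alpha_n,
\end{equation}
converges absolutely in $C(\T^4;X)$.

Write $\alpha_l=(a_l,b_l)\in\Z^2\times\Z^2$. Let $i$ be the first index maximizing $\br{a_l}$, and $j$ the first index maximizing $\br{b_l}$. Group the terms of \eqref{series} by fixing $i$, $j$, all $a_l$ with $l\ne i$, and all $b_l$ with $l\ne j$. For such a group put
\[
D=\prod_{l\ne i}\br{a_l}^{-3}\prod_{l\ne j}\br{b_l}^{-3}.
\]
The remaining variables $a=a_i$ and $b=b_j$ range over a product set $A\times B$.

Define $u$ on $K$ by $u\chi_a=1_A(a)\chi_{a+\sum_{l\ne i}a_l}$, and define $v$ in the same way from $B$ and the $b_l$. By the choice of $i$ and $j$, these weighted shifts have norm at most $(n+1)^3$. The sum of the group is obtained by applying $1\otimes u\otimes v$ to
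\[
F=\sum_{a,b\in\Z^2}\hat\kappa(\beta)\,\hat c_0(\alpha_0)\cdots\hat c_n(\alpha_n)\,\chi_{(a,b)}.
\]
The sum of $D$ over all groups is at most $(n+1)^2(\sum_a\br{a}^{-3})^{2n}$. It therefore suffices to show that $F\in Y$ and $\|F\|_Y\le C^nD$. Up to exchanging the roles of $a$ and $b$, there are four cases.

\smallskip
\emph{Case 1: $i=j=0$.} Here $\hat\kappa(\beta)$ is constant and $F=\hat\kappa(\beta)c_0x$, where $x=\hat c_1(\alpha_1)\cdots\hat c_n(\alpha_n)$ has norm at most $D$. The bound follows from \eqref{two}.

\smallskip
\emph{Case 2: $0=i<j$.} Fix $b$. The vector $x=\hat c_1(\alpha_1)\cdots\hat c_n(\alpha_n)$ has norm at most $D\br{b_0}^3\br{b}^{-3}$. The sum over $a$ equals $\hat\kappa(\beta)(1\otimes1\otimes v_b)c_0x$, where $v_b$ sends $\chi_{b_0}$ to $\chi_b$ and annihilates the other characters. Since $\|v_b\|=\br{b}^3\br{b_0}^{-3}$, this sum has norm at most $D|\hat\kappa(\beta)|$. By \eqref{two} for the indices $j,j+1$, we have $|\hat\kappa(\beta)|\le C^n\br{b}^{-3}$, which is summable over $b\in\Z^2$.

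\smallskip
\emph{Case 3: $i=j\ge1$.} Put
\[
S=\hat c_0(\alpha_0)\cdots\hat c_{i-1}(\alpha_{i-1})\in\cB(X),\qquad
y=c_i\,\hat c_{i+1}(\alpha_{i+1})\cdots\hat c_n(\alpha_n)\in Y,
\]
with $y=g$ if $i=n$. Then $\|S\|\|y\|\le D$, and the $(a,b)$ block of $F$ is $\hat\kappa(\beta)Sy_{ab}$. By \eqref{two}, $|\hat\kappa(\beta)|\le C^n\rho(a,b)$. The blocks with $2^k\le\br{(a,b)}<2^{k+1}$ lie in a square array of side at most $4^{k+2}$. Proposition~\ref{amp} gives
\[
\|F\|_Y\le\sum_{k\ge0}8\cdot4^{k+2}\cdot C^n8^{-k}D=256\,C^nD.
\]

\smallskip
\emph{Case 4: $1\le i<j$.} By \eqref{coef}, each term of $F$ has norm at most $D|\hat\kappa(\beta)|$ in $Y$. We have $\beta_i-\beta_j=(a+d_1,d_2)$ with fixed $d_1,d_2\in\Z^2$, and $\beta_j-\beta_{j+1}=(a_j,b)$. Use \eqref{three} for the indices $i,j,j+1$, together with the elementary bound $\sum_{a\in\Z^2}\rho(a,d)\le C\br{d}^{-1}$. Writing $\gamma=(\gamma_1,\gamma_2)$, we obtain
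\begin{align*}
\sum_{a,b}|\hat\kappa(\beta)|
&\le C^n\sum_{a,b,\gamma}\rho(\gamma)\,\rho\big(\gamma-(a+d_1,d_2)\big)\,\rho\big(\gamma+(a_j,b)\big)\\
&\le C^n\sum_{\gamma_1,\gamma_2\in\Z^2}\br{\gamma_1}^{-3/2}\br{\gamma_1+a_j}^{-1}\br{\gamma_2}^{-3/2}\br{\gamma_2-d_2}^{-1}.
\end{align*}
By H\"older's inequality, the last sum is at most $(\sum_{d\in\Z^2}\br{d}^{-5/2})^2<\infty$.
\end{proof}

\subsection{Solving the commutator equation}
Let $X_{kl}\cong X$ denote the $(k,l)$ block of $Y_\Omega$.

\begin{proposition}\label{solve}
If $T\in\cB(Y_\Omega)$ and $\sum_{k,l}\|T|_{X_{kl}}\|\,\|f_k\otimes f_l\|_w<\infty$, then $T$ is a commutator.
\end{proposition}
\begin{proof}
Using a right inverse of $\pi$, lift $T|_{X_{kl}}$ to $c_{kl}\in\cB(X,Y)$. After rescaling $T$, we may assume that $\varepsilon=\sum\|c_{kl}\|\|f_k\otimes f_l\|_w$ is as small as we please. The kernel
\[
\tau(z,\zeta)=\sum_{k,l}c_{kl}(z)(f_k\otimes f_l)(\zeta)
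\]
is continuous and vanishes for $\zeta\notin\Omega^2$. For $\kappa\in L_1((\T^4)^n)$, define an operator on $C(\T^4;X)$ by
\[
\Op(\kappa)g(z_0)=\int\kappa(z_0-z_1,\dots,z_{n-1}-z_n)\,\tau(z_0,z_1)\cdots\tau(z_{n-1},z_n)\,g(z_n)\,dz_1\cdots dz_n.
\]
The result depends only on the restriction of $g$ to $\Omega^2$. By Fubini's theorem, $\Op(\kappa\otimes\kappa')=\Op(\kappa)\Op(\kappa')$. For $n=1$ and $\kappa=1$, the induced operator on $Y_\Omega$ is $T$, because the two agree on every block.

If $\kappa\in\cK_n$, expand each $\tau$ and absorb each factor $f_k\otimes f_l$ into the function that follows it. Proposition~\ref{multi} shows that $\Op(\kappa)$ has norm at most $(C\varepsilon)^n$ on $Y$.

Define $p_1=1$ on $\T^4$ and, recursively,
\[
\kappa^\nu_n=h_\nu(t_1+\dots+t_n)\,p_n\quad(\nu=1,2),\qquad
p_n=\sum_{j=1}^{n-1}\big(\kappa^2_j\otimes\kappa^1_{n-j}-\kappa^1_j\otimes\kappa^2_{n-j}\big)\quad(n\ge2).
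\]
Each $\kappa_n^\nu$ is a signed sum of elements of $\cK_n$. The number of terms is $2^{n-1}$ times the $(n-1)$st Catalan number, hence at most $8^n$. Let $U_n$ and $V_n$ be the operators on $Y_\Omega$ induced by $\Op(\kappa_n^1)$ and $\Op(\kappa_n^2)$. Let $U_0$ and $V_0$ be multiplication by $z'$ and $z''$. These are bounded on $Y_\Omega$, since $z'$ and $z''$ agree on $\Omega^2$ with smooth periodic functions. For small $\varepsilon$, the series $U=\sum_{n\ge0}U_n$ and $V=\sum_{n\ge0}V_n$ converge absolutely.

If $z_0,z_n\in\Omega^2$, then \eqref{div} applies to $t=z_0-z_n$. Consequently, on $Y_\Omega$,
\[
[U_0,V_n]+[U_n,V_0]=\Op(p_n)=
\begin{cases}
T,&n=1,\\
-\sum_{j=1}^{n-1}[U_j,V_{n-j}],&n\ge2.
\end{cases}
\]
Since $[U_0,V_0]=0$, summing over $n$ gives $[U,V]=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Choose $n_1<n_2<\cdots$ such that $\|SJe_{n_r,n_s}\|+\|SJe_{n_s,n_r}\|\le2^{-r}$ whenever $s<r$. Restrict $J$ to the corner with rows $n_1,n_3,\ldots$ and columns $n_2,n_4,\ldots$. We may thus assume that $\sum_{i,j}\|SJe_{ij}\|<\infty$.

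Fix $\delta_k>0$ with $\sum_{k,l}\delta_{\max(k,l)}\|f_k\otimes f_l\|_w<\infty$. Choose disjoint infinite sets $A_k\subset\N$ such that
\[
\sum_{\max(i,j)\ge\min A_k}\|SJe_{ij}\|\le\delta_k.
\]
Identify the corner with rows and columns in $\bigcup_kA_k$ with $Y_\Omega$, so that $A_k\times A_l$ corresponds to $X_{kl}$. This gives a left invertible $J':Y_\Omega\to Z$ with $\|SJ'|_{X_{kl}}\|\le\delta_{\max(k,l)}$.

Write $Z=W\oplus J'Y_\Omega$. Then $W\oplus J'X_{11}\approx W\oplus X\approx Z\approx X_{11}$. By redefining $J'$ on the complemented block $X_{11}$, we therefore obtain an isomorphism $\Theta:Y_\Omega\to Z$ which agrees with $J'$ on every other block. Proposition~\ref{solve} applies to $\Theta^{-1}S\Theta$.
\end{proof}

\section{A normal form and the largest proper ideal}\label{s:ideal}

\begin{lemma}\label{scalar}
For every $t\in\cB(\ell_2)$ there are $u,v\in\cB(\ell_2)$ and a scalar $\lambda$ such that $vu=1$ and $vtu=\lambda1$.
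\end{lemma}
\begin{proof}
Choose an orthonormal sequence $(\eta_n)$ with $\eta_n$ orthogonal to $t\eta_m$ and $t^*\eta_m$ for $m<n$. The compression of $t$ to its closed span is diagonal. After passing to a subsequence, its entries are $\lambda+d_n$, where either all $d_n$ vanish or $0<|d_{n+1}|\le|d_n|/2$ for all $n$. In the first case take $ue_n=\eta_n$ and $v=u^*$. In the second, put
\[
ue_n=\eta_{2n-1}+\eta_{2n},\qquad
v\eta_{2n-1}=\frac{-d_{2n}}{d_{2n-1}-d_{2n}}e_n,\qquad
v\eta_{2n}=\frac{d_{2n-1}}{d_{2n-1}-d_{2n}}e_n,
\]
and let $v$ vanish on the orthogonal complement of the $\eta_n$.
\end{proof}

\begin{lemma}\label{limits}
Every operator on $X$ is similar to an operator $T$ for which there are scalars $\lambda,\mu$ such that, with all indices even,
\[
\lim_{i\to\infty}\br{Te_{ij},e_{il}}=\lambda\delta_{jl},\qquad
\lim_{j\to\infty}\br{Te_{ij},e_{kj}}=\mu\delta_{ik}.
\]
\end{lemma}
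\begin{proof}
Write $\xi\otimes\eta$ for the matrix $(\xi_i\eta_j)$. Given $T\in\cB(X)$, define its \emph{slices} $L(\eta,\eta')$ and $R(\xi,\xi')$ in $\cB(\ell_2)$ by
\[
\br{L(\eta,\eta')\xi,\xi'}=\br{R(\xi,\xi')\eta,\eta'}=\br{T(\xi\otimes\eta),\xi'\otimes\eta'}.
\]
For any operator on $\ell_2$, every infinite set of indices has an infinite subset on which the diagonal entries converge and the other entries are absolutely summable. The compression to that subset is a scalar plus a compact operator. A diagonal argument gives one infinite and co-infinite set $A$ on which all $L(e_j,e_l)$ and $R(e_i,e_k)$ have compressions of this form.

Let $T_1$ be the compression of $T$ to the corner $A\times A$. By linearity and continuity, every slice of $T_1$ is a scalar plus a compact operator. The scalar parts are bounded bilinear forms, say $\br{t\eta,\eta'}$ for $L$ and $\br{t'\xi,\xi'}$ for $R$. By Lemma~\ref{scalar}, choose operators with $vu=v'u'=1$, $vtu=\lambda1$ and $v't'u'=\mu1$. Modulo compact operators, the slices of $T_2=(v'\otimes v)T_1(u'\otimes u)$ are $\lambda\br{\eta,\eta'}1$ and $\mu\br{\xi,\xi'}1$. Hence $T_2$ has the stated limits, with no restriction on the indices.

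Absorb the compression to $A$ into $u,u',v,v'$, so that $T_2=(v'\otimes v)T(u'\otimes u)$ and both $\ker v$ and $\ker v'$ are infinite-dimensional. Let $\iota e_n=e_{2n}$. Since $\ell_2=u\ell_2\oplus\ker v$, there is an invertible $g$ with $u=g\iota$ and $v=\iota^*g^{-1}$. Choose $g'$ likewise for $u',v'$. Then $T_2$ is the compression of $(g'\otimes g)^{-1}T(g'\otimes g)$ to the even indices.
\end{proof}

Given integers $0=m_0<n_1<m_1<n_2<m_2<\cdots$, put
\[
A=\{n_r:r\text{ odd}\},\qquad B=\{n_r:r\text{ even}\},
\]
and let $\Sigma_r$ be the projection onto the entries $(i,j)$ with $m_{r-1}<\max(i,j)\le m_r$.

\begin{lemma}\label{hump}
Let $T,\lambda,\mu$ be as in Lemma~\ref{limits}. The integers above can be chosen so that, whenever $(i,j)\in A\times B$ and $\max(i,j)=n_r$,
\begin{equation}\label{shell}
\|Te_{ij}-\Sigma_rTe_{ij}\|\le2^{-r},\qquad
\|P_{A,B}\Sigma_rTe_{ij}-\theta_{ij}e_{ij}\|\le2^{-r},
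\end{equation}
where $\theta_{ij}=\lambda$ for $i>j$ and $\theta_{ij}=\mu$ for $i\le j$.
\end{lemma}
\begin{proof}
We choose the integers inductively, with all $n_r$ even. Suppose that $r$ is odd; the even case is symmetric. We must treat $i=n_r$ and the finitely many $j\in B$ already chosen. Since $(Te_{ij})_i$ is weakly null, its part in the square $[1,m_{r-1}]^2$ tends to zero in norm. Moreover,
\[
P_{A,B}\Sigma_rTe_{ij}=\sum_{l\in B,\ l\le m_{r-1}}\br{Te_{ij},e_{il}}e_{il},
\]
and the distance of the right side from $\lambda e_{ij}$ tends to zero along even $i$. Thus \eqref{shell} holds if we take first $n_r$ and then $m_r$ sufficiently large.
\end{proof}

The next argument uses the triangular projection, as do \cite{Ar1,HSY}.

\begin{proposition}\label{largest}
In the situation of Lemma~\ref{hump}, $T\in\cM$ implies $\lambda=\mu=0$. Moreover, $\cM$ is the largest proper ideal of $\cB(X)$, and it is closed.
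\end{proposition}
\begin{proof}
Identify the corner $A\times B$ with $X$. By \eqref{shell}, the compression of $T$ to it is $M+R$, where $Me_{ij}=\theta_{ij}e_{ij}$ and $\sum\|Re_{ij}\|<\infty$. In particular $R$ and $M$ are bounded.

Suppose that $(\lambda,\mu)\ne(0,0)$. We claim that $I$ factors through $M$. This is clear if $\lambda=\mu$. Otherwise the triangular projection is bounded, and $X=X_-\oplus X_+$ with $X_-=[e_{ij}]_{i>j}$ and $X_+=[e_{ij}]_{i\le j}$. Transposition and a shift show that $X_-\cong X_+$. The entries with $i,j$ both even or both odd give a complemented copy of $X_+\oplus X_+\approx X$ in $X_+$. As $M$ is a nonzero scalar on $X_-$ or on $X_+$, the claim follows.

Compressing further to the corner $i,j\ge N$ leaves $M$ unchanged and makes the norm of $R$ arbitrarily small. Hence $I$ factors through $T$, which proves the first assertion.

The same argument, applied to $I-M-R$, shows that $I-T\in\cM$ implies $\lambda=\mu=1$. Thus $T$ and $I-T$ never both belong to $\cM$, and by similarity this holds for every $T\in\cB(X)$. Clearly $\cM$ is stable under multiplication on either side. If $T_1,T_2\in\cM$ and $G(T_1+T_2)H=I$, then $GT_1H$ and $I-GT_1H$ both belong to $\cM$, a contradiction. So $\cM$ is an ideal (compare \cite[Proposition 5.1]{DJ}). By its definition it is proper and contains every proper ideal, including its own closure.
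\end{proof}

\section{The commutators on $\cC_E$}\label{s:comm}

\subsection{Operators in the largest ideal}

\begin{theorem}\label{inM}
If $T\in\cM$, then $T$ is a commutator.
\end{theorem}
\begin{proof}
After a similarity, we may assume that \eqref{shell} holds with $\lambda=\mu=0$. For $t\in\{0,1,2\}$, put
\[
N_t=\bigcup_{r\equiv t\ (\mathrm{mod}\ 3)}(m_{r-1},m_r]\cap\N,\qquad A_t=A\cap N_t,\qquad B_t=B\cap N_t.
\]
The nine sets $A_t$, $B_t$ and $N_t\setminus(A\cup B)$ are infinite and partition $\N$. Their products partition $\N^2$ into $81$ rectangles. Give $A_t\times B_t$ the colour $t$. Every other rectangle lies in some $N_s\times N_{s'}$; give it a colour different from $s$ and $s'$.

Let $Q_t$ be the sum of the projections onto the rectangles of colour $t$. Then $X=Q_0X\oplus Q_1X\oplus Q_2X$. Each summand is a finite direct sum of corners, so it is isomorphic to $X$.

Let $(i,j)\in A_t\times B_t$ and $\max(i,j)=n_r$. Then $r\equiv t\pmod 3$, so every nonzero entry of $\Sigma_rTe_{ij}$ has its row or its column in $N_t$. The only rectangle of colour $t$ containing such entries is $A_t\times B_t$. Therefore $Q_t\Sigma_rTe_{ij}=P_{A_t,B_t}\Sigma_rTe_{ij}$, and \eqref{shell} gives
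\[
\|Q_tTe_{ij}\|\le(\|Q_t\|+1)2^{-r}.
\]
Apply Theorem~\ref{crit} to $Q_tT|_{Q_tX}$, with $J$ the inclusion of the corner $A_t\times B_t$. All three diagonal blocks of $T$ are thus commutators, and Lemma~\ref{blocks} completes the proof.
\end{proof}

\subsection{The remaining operators}
As in \cite{DJ}, we look for a copy of $X$ which $T$ moves away from itself.

\begin{theorem}\label{outM}
If $T-\lambda I\notin\cM$ for every $\lambda\in\mathbb C$, then $T$ is a commutator.
\end{theorem}
\begin{proof}
The unital Banach algebra $\cB(X)/\cM$ is simple. Its nonzero central elements are therefore invertible, so its centre is $\mathbb C1$. Hence $T$ is not central modulo $\cM$.

The algebra $\cB(X)\cong M_2(\cB(X))$ is generated by projections: it is generated by the strictly triangular $2\times2$ matrices, and each of these is a difference of two projections. So $[T,P]\notin\cM$ for some projection $P$. Replacing $P$ by $I-P$ if necessary, we have $(I-P)TP\notin\cM$. Choose $G,H$ with $G(I-P)TPH=I$, and put
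\[
J=PH,\qquad L_2=G(I-P),\qquad L_1=L_2T-(L_2T^2J)L_2.
\]
Then $L_1J=L_2TJ=I$ and $L_2J=L_1TJ=0$. Thus $J$ and $TJ$ are isomorphic embeddings, and $X=JX\oplus TJX\oplus W$ with $W=\ker L_1\cap\ker L_2$.

Split $X=X'\oplus X''$ with $X'\approx X''\approx X$, and set
\[
Z_1=JX'\oplus TJX'',\qquad Z_2=JX''\oplus TJX'\oplus W.
\]
Then $X=Z_1\oplus Z_2$, where $Z_1\approx X$ and $Z_2\approx X\oplus X\oplus W\approx X$. The two diagonal blocks of $T$ vanish on $JX'$ and $JX''$, respectively. They are commutators by Theorem~\ref{crit}, and so is $T$ by Lemma~\ref{blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Proposition~\ref{largest}. Necessity is Wintner's theorem in $\cB(X)/\cM$. Conversely, suppose that $T-\lambda I\notin\cM$ for all $\lambda\ne0$. Then Theorem~\ref{inM} applies if $T\in\cM$, and Theorem~\ref{outM} applies otherwise.
\end{proof}

\subsection{Consequences}

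\begin{corollary}\label{ss}
Suppose that $E$ contains no copy of $c_0$ or $\ell_2$. The non-commutators on $\cC_E$ are exactly the operators $\lambda I+K$ with $\lambda\ne0$ and $K$ a $\cC_E$-strictly singular operator.
\end{corollary}
\begin{proof}
For such $E$, every subspace of $X$ isomorphic to $X$ contains a further copy of $X$ which is complemented in $X$ (\cite[Theorem 5.4]{Ar2}; see also \cite{HSY}). Hence $I$ factors through an operator exactly when that operator is bounded below on a copy of $X$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}
Every operator on $\cC_E$ is a sum of two commutators. In particular, $\cB(\cC_E)$ has no nonzero trace.
\end{corollary}
\begin{proof}
Write $T=TP+T(I-P)$ with $P=P_{2\N,\N}$, and apply Theorem~\ref{crit} to each term.
\end{proof}

Figiel and Johnson \cite{FJ} constructed a space with a symmetric basis to which the next statement applies.

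\begin{corollary}\label{nopel}
If $E$ contains no copy of $c_0$ or of any $\ell_p$, then $\cC_E$ is a Wintner space with no Pe{\l}czy\'nski decomposition.
\end{corollary}
\begin{proof}
Suppose that $X$ has such a decomposition. Being separable, it then contains an $\ell_p$-sum with $p<\infty$, or a $c_0$-sum, of copies $E_n$ of $E$. The projection onto the entries with $\min(i,j)\le m$ has Hilbertian range, so it is not bounded below on any $E_n$. We can therefore choose unit vectors $x_n\in E_n$ which are arbitrarily small perturbations of finite matrices with pairwise disjoint rows and columns. Such matrices are equivalent to a disjointly supported sequence in $E$. But $(x_n)$ spans a copy of $\ell_p$ or $c_0$, a contradiction.
\end{proof}

\appendix
\section{The row and column factorization}\label{app}

The following argument is the matrix case of the method of \cite{C,CR}.

\begin{proof}[Proof of Lemma~\ref{fact}]
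Choose a decomposition $x=y+z$ into families minimizing $\tr r(y)+\tr c(z)$, and put $a=r(y)$, $b=c(z)$. This minimum is a norm of $x$, whose dual norm is $\max(\|r(u)\|_\infty,\|c(u)\|_\infty)$. So there is a contractive family $u$ with $\sum\tr(x_ku_k^*)=\tr a+\tr b$. Necessarily $\sum\tr(y_ku_k^*)=\tr a$ and $\sum\tr(z_ku_k^*)=\tr b$.

Regard the families as block rows, and take the polar decomposition $y=aw$, where $ww^*$ is the support of $a$. Then
\[
\|a^{1/2}(u-w)\|_2^2=\tr(auu^*)-\tr a\le0.
\]
Hence $y_k=au_k$, and $pu=pw$ for every projection $p\le ww^*$. Symmetrically, $z_k=u_kb$.

Let $m\le\operatorname{rank}a$, and let $p$ project onto eigenvectors for the $m$ largest eigenvalues of $a$. Then $puu^*p=p$, and so
\[
\sum_{j\le m}s_j(a)\le\tr(pa)+\sum_k\tr(pu_kbu_k^*)=\tr(pxu^*)\le\sum_{j\le m}s_j(r(x)).
\]
Ky Fan's principle gives $\|a\|\le\|r(x)\|$ for every unitarily invariant norm. The estimate for $b$ is symmetric.
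\end{proof}

\end{document}
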